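\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Log}{Log}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Polynomial approximation and four congruent balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The union of four pairwise disjoint closed balls of equal radii in $\cx^n$ is polynomially convex for every position of the centres. This settles the congruent case of Kallin's four-ball problem. Unequal radii are allowed under an explicit inequality; the case of arbitrary radii is not settled.
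\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is polynomial approximation on a union of disjoint balls. In one variable there is no difficulty. Finitely many disjoint closed discs have connected complement, so by Runge's theorem a function holomorphic near their union is a uniform limit of polynomials. In $\cx^n$ the condition on the complement is replaced by polynomial convexity. A compact set $K$ is {\it polynomially convex} if it coincides with its hull
$$
\widehat K=\{z\in\cx^n : |p(z)|\le \max_K|p| \text{ for all polynomials } p\}.
$$
Kallin~\cite{K} proved in 1964 that the union of three disjoint closed balls is polynomially convex. The same question for four balls is recorded as open in \cite{Le} and \cite{Go}. We answer it for congruent balls. Below, $\B(a,r)$ is the closed ball with centre $a$ and radius $r$.

\begin{theorem}\label{t.main}
Let $B_j=\B(a_j,r_j)$, $j=1,\dots,4$, be pairwise disjoint balls in $\cx^n$, numbered so that
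\begin{equation}\label{e.order}
|a_1-a_3|^2+|a_2-a_4|^2\le \min\big\{|a_1-a_2|^2+|a_3-a_4|^2,\ |a_2-a_3|^2+|a_4-a_1|^2\big\}.
\end{equation}
In each of the following cases the union $K$ of the balls is polynomially convex, and every function holomorphic near $K$ is a uniform limit on $K$ of polynomials:
\begin{itemize}
\item[(i)] the four radii are equal;
\item[(ii)] $r_1=r_3$ and $r_2=r_4$;
\item[(iii)] the balls $\B(a_j,\sqrt2\,r_j)$ are pairwise disjoint;
\item[(iv)] $|a_1-a_3|^2>2(r_1^2+r_3^2)$ and $|a_2-a_4|^2>2(r_2^2+r_4^2)$.
\end{itemize}
\end{theorem}

Any four balls can be numbered as in \eqref{e.order}. Thus (i) and (ii) place no restriction on the gaps between the balls, and (i) places none on the position of the centres. The theorem falls short of the full four-ball problem. Case (iv) contains the other three, but
$$
2(r_j^2+r_k^2)=(r_j+r_k)^2+(r_j-r_k)^2,
$$
so for unequal radii it asks for more than disjointness. The shape of the sets matters even when they are congruent: three disjoint congruent convex bodies can have a union that is not polynomially convex~\cite{BF}.

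Our method has a parallel in the proof by Shafikov and Sukhov~\cite{SS} that certain singular Lagrangian surfaces are rationally convex, a proof that builds on Duval and Sibony~\cite{DS}. There one constructs a function with a prescribed argument on the set. The argument is constant near each singular point, and the periods of $d^c\phi$, for a K\"ahler potential $\phi$, decide whether it can be prescribed. Here each ball takes the place of a neighbourhood of a singular point and receives one phase. In Section~2 we show that the existence of a quadratic polynomial with these phases is governed by the periods of $d^c|z|^2$ along polygons through the centres. Four centres need not lie in a Lagrangian subspace, so the periods need not vanish. In Section~3 we move the phases along a path on which only one period enters, and with a favourable sign. The proof of Theorem~\ref{t.main} is completed in Section~4.

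The link between unions of balls and the Lagrangian condition goes back to Khudaiberganov~\cite{Kh}, who treated any finite number of balls with centres in $\rl^n$. Gorai~\cite{Go} studied centres on rotated copies of a Lagrangian subspace. Nemirovski~\cite{N} deduced from~\cite{DS} that every finite union of disjoint closed balls is rationally convex. We know of no earlier result on polynomial convexity that covers all configurations of four disjoint congruent balls.

\section{Phases and periods}

Let $K_1,\dots,K_N$ be pairwise disjoint nonempty compact sets in $\cx^n$ with $K_j\subset\B(a_j,r_j)$. The balls themselves may overlap. We write $K$ for the union of the $K_j$, and $\chi_j$ for the characteristic function of $K_j$ on $K$. The uniform closure of the polynomials on $K$ is denoted by $P(K)$. With $\langle z,w\rangle=\sum z_\nu\bar w_\nu$, set
$$
D_{jk}=\tfrac12|a_j-a_k|^2-r_j^2-r_k^2,\qquad \om_{jk}=\im\langle a_j,a_k\rangle .
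$$
The sum of the $\om_{jk}$ along a closed polygon with vertices among the $a_j$ is a fixed multiple of the period of $d^c|z|^2$ along it, that is, of its symplectic area.

We call $\theta=(\theta_1,\dots,\theta_N)\in\rl^N$ {\it admissible} if there is a polynomial $q$ of degree at most two such that
\begin{equation}\label{e.adm}
\re\big(e^{i\theta_j}q\big)>0 \ \text{ on } K_j,\qquad j=1,\dots,N .
\end{equation}
Admissible vectors form an open set. We say that $\theta$ {\it has class} $l\in\Z^N$ if a path of admissible vectors joins $\theta$ to a vector $\theta'+2\pi l$ with $\max_j\theta'_j-\min_j\theta'_j<\pi$. A vector may have several classes. Adding the same real number to all coordinates of $\theta$ changes neither its admissibility nor its classes. Adding $2\pi l'$, $l'\in\Z^N$, preserves admissibility and adds $l'$ to each class.

The following lemma is a form of Oka's principle of moving a hypersurface to infinity; see \cite{Sto,St}.

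\begin{lemma}\label{l.oka}
If a vector has classes $l$ and $l'$, then $\sum_j(l_j-l'_j)\chi_j\in P(K)$.
\end{lemma}

\begin{proof}
Let $\Log$ be the principal logarithm. If $\theta$ and $q$ satisfy \eqref{e.adm}, define a continuous logarithm $L(\theta,q)$ of $q$ on $K$ by
$$
L(\theta,q)=\Log\big(e^{i\theta_j}q\big)-i\theta_j \quad\text{on } K_j .
$$
For a fixed $l\in\Z^N$ consider the property
\begin{equation}\label{e.log}
L(\theta,q)+2\pi i\sum_j l_j\chi_j\in P(K).
\end{equation}
It does not depend on $q$. Indeed, suppose that \eqref{e.log} holds and that $q'$ also satisfies \eqref{e.adm}. Exponentiation gives $1/q\in P(K)$, and so $q'/q\in P(K)$. This quotient maps $K$ into $\cx\setminus(-\infty,0]$, where $\Log$ is a locally uniform limit of polynomials. Hence
$$
L(\theta,q')-L(\theta,q)=\Log(q'/q)\in P(K).
$$
A small change of $\theta$ preserves \eqref{e.adm} with the same $q$ and does not change $L(\theta,q)$. Therefore \eqref{e.log} holds either everywhere or nowhere on a path of admissible vectors.

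Now let $\theta=\theta'+2\pi l$, where $|\theta'_j-b|<\pi/2$ for some $b\in\rl$ and all $j$. For $q=e^{-ib}$ the function in \eqref{e.log} is the constant $-ib$. Thus \eqref{e.log} holds for every vector of class $l$. Subtracting the relations for $l$ and $l'$ proves the lemma.
\end{proof}

A probability measure $\mu$ on $K$ will be called a {\it $\theta$-measure} if
\begin{equation}\label{e.meas}
\sum_j e^{i\theta_j}\int_{K_j}q\,d\mu=0 \quad\text{for all polynomials $q$ of degree at most two.}
\end{equation}
We always write $m_j=\mu(K_j)$. The choice $q=1$ gives
\begin{equation}\label{e.mass}
\sum_j m_je^{i\theta_j}=0 .
\end{equation}

\begin{lemma}\label{l.hb}
If $\theta$ is not admissible, then a $\theta$-measure exists.
\end{lemma}

\begin{proof}
Put $u=\sum e^{i\theta_j}\chi_j$. The functions $\re(uq)$, $\deg q\le2$, form a linear subspace of $C(K,\rl)$ that misses the open convex cone of strictly positive functions. By the Hahn--Banach and Riesz theorems some probability measure annihilates this subspace. Applying it to $q$ and to $iq$ gives \eqref{e.meas}.
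\end{proof}

The next statement is our main tool. Testing prescribed arguments by a projection in a weighted $L^2$ space is a device of Helson and Szeg\H{o}~\cite{HS}.

\begin{prop}\label{p.ineq}
For every $\theta$-measure $\mu$ there exist a real symmetric matrix $(s_{jk})$ and a real skew-symmetric matrix $(c_{jk})$ such that, for all $j$ and $k$,
\begin{gather}
s_{jk}\cos\frac{\theta_k-\theta_j}{2}=c_{jk}\sin\frac{\theta_k-\theta_j}{2},\label{e.1}\\
\sum_k s_{jk}=m_j,\qquad \sum_k c_{jk}=0,\label{e.2}\\
2s_{jk}\le m_j+m_k,\label{e.3}
\end{gather}
and
\begin{equation}\label{e.4}
\sum_{j<k}\big(s_{jk}D_{jk}+c_{jk}\,\om_{jk}\big)\le0 .
\end{equation}
\end{prop}

Note that \eqref{e.1} gives $s_{jj}=0$.

\begin{proof}
We work in $L^2(\mu)$, with $(f,g)=\int f\bar g\,d\mu$. Let $u=\sum e^{i\theta_j}\chi_j$ and $Jf=\overline{uf}$. Then $J$ is antilinear, $J^2=I$, and $(Jf,Jg)=(g,f)$. Let $H$ be the span of $1,z_1,\dots,z_n$. For $f,g\in H$, condition \eqref{e.meas} gives
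$$
(f,Jg)=\int ufg\,d\mu=0,
$$
so $H$ is orthogonal to $JH$. If $\Pi$ is the orthogonal projection onto $H$, then $\Pi'=J\Pi J$ is the orthogonal projection onto $JH$, and $\Pi+\Pi'\le I$. The self-adjoint operator $T=\Pi-\Pi'$ therefore satisfies
\begin{equation}\label{e.T}
JT=-TJ,\qquad T1=1,\qquad 0\le\tfrac12(I-T)\le I-\Pi .
\end{equation}
Define $s_{jk}$ and $c_{jk}$ as the real and imaginary parts of the Hermitian matrix
$$
T_{jk}=(T\chi_j,\chi_k)=s_{jk}+ic_{jk}.
$$

Since $J\chi_j=e^{-i\theta_j}\chi_j$, we have
$$
T_{jk}=(J\chi_k,JT\chi_j)=-(J\chi_k,TJ\chi_j)=-e^{-i(\theta_k-\theta_j)}\,\overline{T_{jk}} .
$$
Hence $e^{i(\theta_k-\theta_j)/2}\,T_{jk}$ is purely imaginary, which is \eqref{e.1}. Next, $\sum_kT_{jk}=(\chi_j,T1)=m_j$, which is \eqref{e.2}. For $j\ne k$, the inequality $T\le I$ applied to $\chi_j+\chi_k$ gives \eqref{e.3}. For $j=k$ it is trivial.

To prove \eqref{e.4}, let $\alpha_\nu$ be the function on $K$ whose value on $K_j$ is the $\nu$-th coordinate of $a_j$. We have $K_j\subset\B(a_j,r_j)$ and $z_\nu\in H$. Together with \eqref{e.T} this gives
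\begin{align*}
\sum_j m_jr_j^2&\ \ge\ \sum_\nu\|\alpha_\nu-z_\nu\|^2\ \ge\ \sum_\nu\big((I-\Pi)\alpha_\nu,\alpha_\nu\big)\\
&\ \ge\ \frac12\sum_\nu\big((I-T)\alpha_\nu,\alpha_\nu\big)
=\frac12\sum_j m_j|a_j|^2-\frac12\sum_{j,k}T_{jk}\langle a_j,a_k\rangle .
\end{align*}
Now substitute $m_j=\sum_{k\ne j}s_{jk}$. The left-hand side becomes $\sum_{j<k}s_{jk}(r_j^2+r_k^2)$, and the right-hand side becomes
$$
\sum_{j<k}\Big(\frac12\,s_{jk}|a_j-a_k|^2+c_{jk}\,\om_{jk}\Big).
$$
This is \eqref{e.4}.
\end{proof}

\section{Separation of four balls}

In this section $N=4$, and indices are taken modulo $4$.

\begin{prop}\label{p.sep}
Suppose that
\begin{equation}\label{e.hyp}
D_{13}>0,\qquad D_{24}>0,\qquad D_{13}+D_{24}\le\min\{D_{12}+D_{34},\ D_{23}+D_{41}\}.
\end{equation}
Then $P(K)$ contains the characteristic function of the union of some, but not all, of the sets $K_j$.
\end{prop}

Exchanging the indices $2$ and $4$ preserves \eqref{e.hyp} and changes the sign of the period
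$$
A=\om_{12}+\om_{23}+\om_{34}+\om_{41}.
$$
We may therefore assume that $A\ge0$.

We first rewrite Proposition~\ref{p.ineq} under these assumptions. Put
$$
E=\tfrac12(D_{13}+D_{24}),\qquad y=s_{12}+s_{23}+s_{34}+s_{41}.
$$
By \eqref{e.2}, $m_1+m_3=2s_{13}+y$ and $m_2+m_4=2s_{24}+y$. It follows from \eqref{e.3} that
\begin{equation}\label{e.y}
y\ge0 .
\end{equation}
It also follows that
$$
s_{13}D_{13}+s_{24}D_{24}=\tfrac12(m_1+m_3)D_{13}+\tfrac12(m_2+m_4)D_{24}-yE>-yE,
$$
because $D_{13},D_{24}>0$ and $\sum m_j=1$. So \eqref{e.4} implies that every $\theta$-measure satisfies
\begin{equation}\label{e.key}
\sum_{j=1}^4 s_{j,j+1}\,(D_{j,j+1}-E)+\sum_{j<k}c_{jk}\,\om_{jk}<0 .
\end{equation}

The proof of Proposition~\ref{p.sep} has three steps. We show that the vectors
$$
\theta(\varphi)=(0,\ \varphi,\ \pi,\ \pi+\varphi),\qquad 0<\varphi<\pi,
$$
are admissible. We then find a class of these vectors by continuing the path near $\varphi=0$. A symmetry finally produces a second class.

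\medskip

\noindent{\it Step 1: the vectors $\theta(\varphi)$.}
Suppose that $\theta(\varphi)$ is not admissible, and take a $\theta(\varphi)$-measure given by Lemma~\ref{l.hb}. Since $\theta_3-\theta_1=\theta_4-\theta_2=\pi$, relation \eqref{e.1} gives $c_{13}=c_{24}=0$. By \eqref{e.2}, the numbers $c_{12}$, $c_{23}$, $c_{34}$, $c_{41}$ then have a common value $c$. Using \eqref{e.1} again, we obtain
$$
s_{12}=s_{34}=c\tan\frac\varphi2,\qquad s_{23}=s_{41}=c\cot\frac\varphi2 .
$$
Hence $c\ge0$ by \eqref{e.y}. The left-hand side of \eqref{e.key} equals
$$
c\,\Big[(D_{12}+D_{34}-2E)\tan\frac\varphi2+(D_{23}+D_{41}-2E)\cot\frac\varphi2+A\Big].
$$
All three terms in the brackets are nonnegative, which contradicts \eqref{e.key}. Thus $\theta(\varphi)$ is admissible for $0<\varphi<\pi$.

\medskip

\noindent{\it Step 2: the end $\varphi=0$.}
We do not claim that the limit vector $(0,0,\pi,\pi)$ is admissible. The following restriction on its measures is enough.

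\begin{lemma}\label{l.end}
Every $(0,0,\pi,\pi)$-measure satisfies $(m_2-m_4)(D_{23}-D_{41})<0$.
\end{lemma}

\begin{proof}
By \eqref{e.1} we have $s_{12}=s_{34}=0$ and $c_{13}=c_{14}=c_{23}=c_{24}=0$. Then \eqref{e.2} gives $c_{12}=c_{34}=0$, so the periods drop out of \eqref{e.key}. It also gives $s_{23}-s_{41}=m_2-m_4$, while $s_{23}+s_{41}=y$. Therefore \eqref{e.key} reads
$$
\tfrac12\,y\,(D_{23}+D_{41}-2E)+\tfrac12(m_2-m_4)(D_{23}-D_{41})<0 .
$$
The first term is nonnegative by \eqref{e.hyp} and \eqref{e.y}.
\end{proof}

Assume first that $D_{23}\ge D_{41}$. For $0<\e<\pi/2$ consider the path
$$
\theta^\e(t)=\big(0,\ (1-t)\e,\ \pi+t\e,\ \pi+\e\big),\qquad 0\le t\le1,
$$
which starts at $\theta(\e)$. For a $\theta^\e(t)$-measure, the imaginary part of \eqref{e.mass} is
$$
m_2\sin\big((1-t)\e\big)=m_3\sin(t\e)+m_4\sin\e ,
$$
and so $m_2\ge m_4$.

We claim that for small $\e$ the whole path is admissible. Otherwise Lemma~\ref{l.hb} gives $\theta^{\e_\nu}(t_\nu)$-measures $\mu_\nu$ with $\e_\nu\to0$. A subsequence converges weakly to a probability measure on $K$. Each $K_j$ is open and closed in $K$, so the limit is a $(0,0,\pi,\pi)$-measure with $m_2\ge m_4$. This contradicts Lemma~\ref{l.end}. The path ends at
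$$
\theta^\e(1)=(0,\ 0,\ \e-\pi,\ \e-\pi)+2\pi(0,0,1,1).
$$
Hence $\theta(\e)$ has class $(0,0,1,1)$.

If $D_{23}<D_{41}$, we use instead the path
$$
\big(t\e,\ \e,\ \pi,\ \pi+(1-t)\e\big),\qquad 0\le t\le1 ,
$$
which also starts at $\theta(\e)$. Now \eqref{e.mass} gives
$$
m_4\sin\big((1-t)\e\big)=m_1\sin(t\e)+m_2\sin\e,
$$
so $m_4\ge m_2$. The same limit argument shows that the path is admissible for small $\e$. It ends at $(\e,\e,\pi,\pi)$, and so $\theta(\e)$ has class $(0,0,0,0)$.

By Step 1, we conclude in both cases that the vector
$$
\theta^*=\theta(\pi/2)=(0,\ \pi/2,\ \pi,\ 3\pi/2)
$$
has a class $l$ for which $\sum l_j$ is even.

\medskip

\noindent{\it Step 3: the second class.}
Take the sets in the order $K_2,K_3,K_4,K_1$. This cyclic shift preserves both \eqref{e.hyp} and $A$, so the conclusion of Step 2 holds for the new numbering as well. The phases that $\theta^*$ assigned to the sets in the old numbering now read
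$$
(\pi/2,\ \pi,\ 3\pi/2,\ 0)=\theta^*+\frac\pi2(1,1,1,1)-2\pi(0,0,0,1).
$$
In the new numbering this vector therefore has a class with odd sum of coordinates. Returning to the old numbering, we see that $\theta^*$ has a class $l'$ for which $\sum l'_j$ is odd.

By Lemma~\ref{l.oka}, $f=\sum_j(l_j-l'_j)\chi_j$ belongs to $P(K)$. The four integers $l_j-l'_j$ have odd sum, so they are not all equal. A suitable polynomial in $f$ is the characteristic function of one level set of $f$. This proves Proposition~\ref{p.sep}.

\section{Polynomial approximation on unions of balls}

We use two classical results. The Oka--Weil theorem (see~\cite{St}) says that a function holomorphic near a polynomially convex compact set is a uniform limit of polynomials on that set. The second is Kallin's theorem~\cite{K}:

\medskip

\noindent{\it The union of at most three pairwise disjoint closed balls in $\cx^n$ is polynomially convex.}

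\medskip

They are combined with Proposition~\ref{p.sep} through the following standard fact.

\begin{lemma}\label{l.split}
Let $K$ be the disjoint union of two polynomially convex compact sets $K'$ and $K''$. If the characteristic function $\chi$ of $K'$ belongs to $P(K)$, then $K$ is polynomially convex.
\end{lemma}

\begin{proof}
Let $z\in\widehat K$. Evaluation of polynomials at $z$ extends to a multiplicative linear functional $\lambda$ of norm one on $P(K)$, and $\lambda(\chi)\in\{0,1\}$. If $\lambda(\chi)=1$, then for every polynomial $p$
$$
|p(z)|=|\lambda(p\chi)|\le\max_{K'}|p| ,
$$
so $z\in K'$. If $\lambda(\chi)=0$, the same argument with $1-\chi$ gives $z\in K''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
(iv) Take $K_j=B_j$. The inequalities in (iv) say that $D_{13}>0$ and $D_{24}>0$. Each of the three sums in the last condition of \eqref{e.hyp} contains every $r_j^2$ exactly once, so that condition is equivalent to \eqref{e.order}. By Proposition~\ref{p.sep}, $K$ splits into two parts, each made of at most three balls, whose characteristic functions belong to $P(K)$. Both parts are polynomially convex by Kallin's theorem. Hence $K$ is polynomially convex by Lemma~\ref{l.split}, and the Oka--Weil theorem gives the approximation.

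(i) and (ii). If $r_j=r_k$, then disjointness gives $|a_j-a_k|^2>4r_j^2=2(r_j^2+r_k^2)$. So (iv) holds.

(iii) Here $|a_j-a_k|^2>2(r_j+r_k)^2\ge2(r_j^2+r_k^2)$ for all $j\ne k$, and again (iv) holds.
\end{proof}

Proposition~\ref{p.sep} requires only that $K_j\subset\B(a_j,r_j)$. So the conclusion of Theorem~\ref{t.main} also holds for four disjoint balls that can be enclosed, one in each, in four balls satisfying \eqref{e.order} and (iv), even if the larger balls overlap.

When the periods vanish, the method applies to any number of balls. For congruent balls it extends Khudaiberganov's theorem~\cite{Kh}, which states that a finite union of disjoint closed balls with centres in $\rl^n$ is polynomially convex.

\begin{cor}\label{c.lag}
Let $B_1,\dots,B_N$ be pairwise disjoint closed balls of equal radii in $\cx^n$. If all the centres but one lie in an affine Lagrangian subspace, then the union is polynomially convex.
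\end{cor}

\begin{proof}
Take $K_j=B_j$ and assume $N\ge2$. After a translation and a unitary map, $a_2,\dots,a_N\in\rl^n$, so that $\om_{jk}=0$ for $j,k\ge2$. Suppose that there is a $\theta$-measure for $\theta=(\pi,0,\dots,0)$. By \eqref{e.1}, $c_{1k}=0$ and $s_{jk}=0$ for $j,k\ge2$. Then $s_{1k}=m_k$ for $k\ge2$ by \eqref{e.2}, and \eqref{e.4} becomes $\sum_{k\ge2}m_kD_{1k}\le0$. This is impossible, since $D_{1k}>0$ and $\sum_{k\ge2}m_k=1/2$ by \eqref{e.mass}.

Thus $\theta$ is admissible, and so are all nearby vectors. Decreasing or increasing its first coordinate slightly shows that $\theta$ has the classes $(0,\dots,0)$ and $(1,0,\dots,0)$. Lemma~\ref{l.oka} gives $\chi_1\in P(K)$. The result now follows from Khudaiberganov's theorem and Lemma~\ref{l.split}.
\end{proof}

\end{document}
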